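\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Square functions and matroids: vertex isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ consist of a fraction $m\le 1/2$ of the bases of a matroid of rank $r$. We show that at least $c|A|\min\{1,\sqrt{\log(1/m)/r}\}$ members of $A$ can leave $A$ by a single exchange. Thus every matroid obeys Harper's bound for the Hamming cube up to a universal constant, and the known vertex expansion of basis exchange graphs improves from order $1/r$ to the optimal order $1/\sqrt r$. We also extend the inequality of Margulis. Both results hold for all homogeneous measures with a log-concave generating polynomial. The proof rests on a maximum principle and a level one bound with the Gaussian constant.
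\end{abstract}

\section{Main result}

Let $\mu$ be a probability measure on the $r$-element subsets of $[n]=\{1,\dots,n\}$, $r\ge1$, and let $\Omega$ be its support. Call $\mu$ \emph{log-concave} if the logarithm of
\[
g_\mu(z)=\sum_{x\in\Omega}\mu(x)\prod_{i\in x}z_i
\]
is concave on $(0,\infty)^n$. The uniform measure on the bases of any matroid is log-concave \cite{AOV,BH}. Two members of $\Omega$ are \emph{adjacent} if one is obtained from the other by exchanging a single element. For $A\subseteq\Omega$ and $x\in A$ let
\[
P(x)=\{i\in x:\ x-i+j\in\Omega\setminus A\ \text{ for some }j\notin x\},
\]
and let $P(x)=\emptyset$ for $x\notin A$. Set
\[
h_A(x)=|P(x)|,\qquad \partial A=\{x:\ h_A(x)>0\}.
\]
So $\partial A$ consists of the points of $A$ that have a neighbor outside $A$. In the three statements below $c>0$ is a universal constant.

\begin{theorem}\label{harper}
For any log-concave $\mu$ and any $A\subseteq\Omega$ with $0<\mu(A)\le 1/2$ we have
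\begin{equation}\label{eqharper}
\mu(\partial A)\ \ge\ c\,\mu(A)\min\left\{1,\ \sqrt{\frac1r\log\frac1{\mu(A)}}\,\right\}.
\end{equation}
\end{theorem}

The Hamming cube of dimension $r$ is the basis exchange graph of the partition matroid with $r$ parts of size two. There (\ref{eqharper}) follows from Harper's theorem \cite{Har}, and Hamming balls show that the right hand side has the correct order. We deduce Theorem~\ref{harper} from an inequality in which the rank does not appear. On the cube it is due to Margulis \cite{Mar}.

\begin{theorem}\label{margulis}
For any log-concave $\mu$ and any $A\subseteq\Omega$ we have
\begin{equation}\label{eqmargulis}
\mu(\partial A)\cdot\E_\mu h_A\ \ge\ c\,\mu(A)^2(1-\mu(A))^2 .
\end{equation}
\end{theorem}

Applying (\ref{eqmargulis}) to the complement of $A$, and using that there are at most $r$ elements to exchange, we get the following.

\begin{corollary}\label{expansion}
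If a family $A$ contains at most half of the bases of a matroid of rank $r$, then at least $c|A|/\sqrt r$ bases outside $A$ are adjacent to $A$.
\end{corollary}

Mihail and Vazirani conjectured that the basis exchange graph of every matroid has \emph{edge} expansion at least $1$, as the cube does. Feder and Mihail \cite{FM} proved this for balanced matroids, and Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} proved it in general. The spectral gap obtained in \cite{ALOV} gives
\begin{equation}\label{old}
\mu(A)(1-\mu(A))\le \E_\mu h_A\le r\,\mu(\partial A),
\end{equation}
and hence \emph{vertex} expansion of order $1/r$. The cube shows that one cannot exceed order $1/\sqrt r$. To our knowledge this gap has remained open, even for the spanning trees of a graph. Corollary~\ref{expansion} closes it.

Later work strengthened \cite{ALOV} in other directions. Cryan, Guo and Mousa \cite{CGM} proved a modified log-Sobolev inequality and Gaussian concentration at distance $\sqrt r$, and Ercan \cite{Erc} proved sharp functional inequalities and an edge-isoperimetric bound for small sets. Concentration, however, does not prevent a single layer around $A$ from being thin. The classical tools for that purpose are the inequalities of Talagrand \cite{Tal} and Bobkov \cite{Bob}. Chen, Chen and Zhang \cite{CCZ} recently extended inequalities of this type to non-product measures under a curvature hypothesis. We assume neither curvature nor negative correlation.

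\bigskip

One step resembles the duality of Ivanisvili, Nazarov and Volberg \cite{INV}: the Legendre transform of a Bellman function for the square function yields a gradient estimate. We use
\[
U(y,v)=\E\,(y+\sqrt v\,Z)_+,\qquad Z\sim N(0,1),
\]
whose transform is $\sqrt v\,I(m)$. Here $I=\varphi\circ\Phi^{-1}$, where $\varphi$ and $\Phi$ are the density and the distribution function of $Z$. The result is a bound for the gradient of $\mu(A)$ with respect to external fields, with the exact Gaussian constant (Lemma~\ref{dual}). Exactness is essential, since any larger constant would change the exponent $1/2$ (see Section~\ref{why}). In \cite{INV} the dual inequality is tensorized over the coordinates of the cube. A matroid has no product structure, and we use a maximum principle on the compact set of log-concave measures instead.

Some ingredients are borrowed. The use of $I$ and of the equation $II''=-1$ goes back to \cite{Bob}. Tilting a measure and revealing its elements are the basic moves of the localization schemes of Chen and Eldan \cite{CE}. On the cube, Lemma~\ref{dual} is essentially the level one bound of Khot, Kindler, Mossel and O'Donnell \cite{KKMO}. Lemmas~\ref{cov} and~\ref{poin} are known, and are proved in the Appendix for completeness.

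\section{Proof of the main result}

\subsection{Two moves on log-concave measures}\label{moves}

Fix $\Omega$ and $A$. The sets $P(x)$ and $\partial A$ will always refer to this $\Omega$. We identify $x$ with its indicator vector $(x_1,\dots,x_n)$.

A \emph{state} is a pair $(S,\nu)$, where $S\subseteq[n]$ and $\nu$ is a log-concave probability measure with support in $\{x\in\Omega: S\subseteq x\}$. One should think of $S$ as the elements of $x$ revealed so far. Log-concavity survives limits, so the set of states is compact. Given a state, put
\[
k=r-|S|,\qquad m=\nu(A),\qquad p_i=\nu(i\in x),\qquad h_S(x)=|P(x)\setminus S|.
\]
Expectations and variances are taken with respect to $\nu$. An index $i$ is \emph{free} if $i\notin S$ and $p_i>0$. Sums over $i$ run over free indices, and the other coordinates are almost surely constant. For a free $i$ let
\[
\nu^i=\nu(\,\cdot\mid i\in x),\qquad \Delta_if=\E_{\nu^i}f-\E f,\qquad\text{so that}\qquad \Cov(f,x_i)=p_i\Delta_if .
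\]
Each free index gives two moves.

\smallskip\noindent\emph{Tilting.} Replace $\nu$ by $\nu_t=\nu+t(\nu^i-\nu)$. If $p_i=1$, then $\nu_t=\nu$. Otherwise, for $-p_i/(1-p_i)<t<1$, the polynomial $g_{\nu_t}$ is a positive multiple of $g_\nu$ with the variable $z_i$ rescaled. Thus $(S,\nu_t)$ is a state for all small $t$ of either sign, and $\E_{\nu_t}f=\E f+t\Delta_if$.

\smallskip\noindent\emph{Revealing.} Replace $(S,\nu)$ by $(S+i,\nu^i)$. This is a state because $\nu^i$ is a limit of tilts.

\smallskip
At an extremum of a function on states, tilting gives an equation and revealing gives an inequality. We will combine the two in each of the three arguments below. We also need the following bounds, which hold in every state (Lemmas~\ref{cov} and~\ref{poin}):
\begin{align}
&\Var\Big(\sum\theta_ix_i\Big)\le\sum p_i\theta_i^2, \label{var}\\
&\sum p_i(\Delta_if)^2\le\Var f, \label{bessel}\\
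&m(1-m)\le\E h_S. \label{poincare}
\end{align}

\subsection{A square function estimate}

The function $U$ solves the heat equation $U_v=\frac12U_{yy}$ with $U(y,0)=y_+$. It is the Bellman function for maximizing $\E(M_\infty)_+$ over continuous martingales that start at $y$ and have square function at most $\sqrt v$. The next lemma says that a linear function with small coefficients obeys almost the same bound. Informally, revealing the elements of $x$ in random order turns it into a martingale, and (\ref{var}), (\ref{bessel}) control the square function. The jumps of this martingale need not be small, so we will only reveal elements that cause small jumps.

\begin{lemma}\label{square}
Let $0<\tau\le1/8$ and $\ell(x)=\theta_0+\sum_{j=1}^n\theta_jx_j$, where $|\theta_j|\le\tau$ for $j\ge1$. In any state, with $y=\E\ell$ and $v=\sum p_i\theta_i^2$, we have
\[
\E\,\ell_+\le U(y,v)+\tau^{1/6}(1+7v).
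\]
\end{lemma}

\begin{proof}
Put $\kappa=\tau^{1/3}$, $K=\kappa^{-3/2}$, $\eta=\tau^{2/3}\le1/4$ and $\gamma=7K\eta=7\tau^{1/6}$. With $z=y/\sqrt v$ we have
\[
U_v=\frac{\varphi(z)}{2\sqrt v},\qquad U_{yyy}=2U_{yv}=-\frac{z\varphi(z)}{v},\qquad U_{vv}=\frac{(z^2-1)\varphi(z)}{4v^{3/2}} .
\]
All of these are at most $K$ in absolute value when $v\ge\kappa$. So $V(y,v)=U(y,v+\kappa)$ satisfies, whenever $v\ge0$ and $v+b\ge0$,
\begin{equation}\label{taylor}
V(y+a,v+b)\le V+V_y\,a+V_v\,(b+a^2)+K(|a|^3+|ab|+b^2),
\end{equation}
where $V$ and its derivatives on the right are taken at $(y,v)$. Since $V\le U+\sqrt\kappa$, it is enough to show that
\[
F(S,\nu)=\E\,\ell_+-V(y,v)-\gamma v
\]
is nonpositive.

Suppose that $F$ has a positive maximum at $(S,\nu)$. Then $v>0$, for otherwise $\ell$ is constant by (\ref{var}) and $F=y_+-U(y,\kappa)\le0$. Let $q(x)=\sum_{j\notin S}\theta_j^2x_j$, so that $v=\E q$. For a free $i$ put
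\[
a_i=\Delta_i\ell,\qquad b_i=\Delta_iq-\theta_i^2 .
\]
Tilting gives $\Delta_i(\ell_+)=V_y\,a_i+(V_v+\gamma)\Delta_iq$. Revealing $i$ changes $(y,v)$ to $(y+a_i,v+b_i)$ and does not increase $F$. Together with (\ref{taylor}) this yields
\begin{equation}\label{onei}
(V_v+\gamma)\theta_i^2\le V_v\,a_i^2+K(|a_i|^3+|a_ib_i|+b_i^2).
\end{equation}
By (\ref{bessel}) and (\ref{var}),
\[
\sum p_ia_i^2\le v,\qquad \sum p_ib_i^2\le2\Var q+2\sum p_i\theta_i^4\le4\tau^2v .
\]
In particular,
\[
\sum_{|a_i|>\eta}p_i\theta_i^2\le\frac{\tau^2v}{\eta^2}=\eta v .
\]
Multiply (\ref{onei}) by $p_i$, sum over the indices with $|a_i|\le\eta$, and divide by $v$. We obtain
\[
(V_v+\gamma)(1-\eta)\le V_v+K(\eta+2\tau+4\tau^2).
\]
As $0\le V_v\le K$ and $4\tau^2\le\tau\le\eta$, this gives $\frac34\gamma\le5K\eta$, contrary to the choice of $\gamma$.
\end{proof}

\subsection{Dualizing $U$ and going to sets}

We have $U(y,v)=y\,\Phi(z)+\sqrt v\,\varphi(z)$ and $U_y=\Phi(z)$. Therefore, for $v>0$ and $0<m<1$,
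\begin{equation}\label{legendre}
\min_{y\in\mathbb R}\big(U(y,v)-ym\big)=\sqrt v\,I(m).
\end{equation}
From now on we write $\delta_i=\Delta_i\one_A=\nu^i(A)-m$.

\begin{lemma}\label{dual}
In any state, and for any $0<\tau\le1/8$,
\[
W:=\sum_{|\delta_i|\le\tau}p_i\delta_i^2\ \le\ I(m)^2+6\tau^{1/6}.
\]
\end{lemma}

\begin{proof}
We may assume that $W>0$, and then $0<m<1$. By (\ref{bessel}) we have $W\le1/4$. For $y\in\mathbb R$ take
\[
\ell(x)=y+\sum_{|\delta_i|\le\tau}\delta_i(x_i-p_i).
\]
This function has mean $y$, and its parameter $v$ equals $W$. By Lemma~\ref{square},
\[
W=\Cov(\one_A,\ell)\le\E\,\ell_+-ym\le U(y,W)-ym+3\tau^{1/6}.
\]
Minimizing in $y$ and using (\ref{legendre}), we get
\[
W\le\sqrt W\,I(m)+3\tau^{1/6}\le\tfrac12W+\tfrac12I(m)^2+3\tau^{1/6}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{margulis}}\label{secmar}

\begin{prop}\label{main}
There is a universal $c_1>0$ such that, in any state and for any $u>0$,
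\begin{equation}\label{eqmain}
\nu(\partial A)+u\,\E h_S\ \ge\ c_1\sqrt u\;m(1-m).
\end{equation}
\end{prop}

\begin{proof}
Write $N=m(1-m)$. Below, $C$ denotes universal constants that do not depend on the small number $u_0$, which is chosen last. Recall that $I'=-\Phi^{-1}$, $I''=-1/I$, $I(m)=I(1-m)$, and $I(m)\sim m\sqrt{2\log(1/m)}$ as $m\to0$. Hence
\begin{equation}\label{Ifacts}
N/C\le I\le CN^{3/4},\qquad |I'''|\le CN^{-5/2},\qquad I/N\to\infty\ \text{ as }N\to0 .
\end{equation}

\smallskip\noindent\emph{Step 1: a barrier.} For $0\le u\le u_0$ let $\eps=u^{1/200}$ and
\[
J(u,m)=\sqrt u\,\big[(1+B\eps)I(m)-\eps\sqrt N\,\big].
\]
Since $(\sqrt N)''=-\frac14N^{-3/2}$, direct differentiation gives
\[
uJ_u+\frac12I^2J_{mm}=\sqrt u\,\eps\sqrt N\left[\frac{B}{200}\,\frac{I}{\sqrt N}+\frac{I^2}{8N^2}-\frac{101}{200}\right].
\]
The bracket exceeds $1$ wherever $I\ge4N$. The remaining values of $m$ lie in a compact subset of $(0,1)$. So we can fix a universal $B>0$ for which
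\begin{equation}\label{barrier}
uJ_u+\tfrac12I^2J_{mm}\ge\sqrt u\,\eps\sqrt N,\qquad 0<m<1 .
\end{equation}
Take $u_0$ so small that $\eps\le\min\{1/4,1/B\}$. Then $J\le2\sqrt u\,I\le\sqrt u$. If $J>0$, then $\eps\sqrt N<2I$, and (\ref{Ifacts}) gives
\begin{equation}\label{positive}
N\ge\eps^4/C,\qquad J\le C\sqrt u\,N/\eps .
\end{equation}

\smallskip\noindent\emph{Step 2: a minimum.} Let $c_0=\sqrt{u_0}\,\eps_0^2$, where $\eps_0=u_0^{1/200}$. We claim that
\[
F(u,S,\nu)=\nu(\partial A)+u\,\E h_S-c_0J(u,m)
\]
is nonnegative for all states and all $u\in[0,u_0]$. This is clear if $J\le0$, and in particular if $u=0$. If $u=u_0$ and $J>0$, then (\ref{positive}) and (\ref{poincare}) give
\[
c_0J\le C\eps_0u_0N\le u_0\,\E h_S
\]
for small $u_0$, so again $F\ge0$.

Suppose that the minimum of $F$ is negative, and consider a point where it is attained. There $0<u<u_0$ and $J>0$. Thus (\ref{positive}) holds and $\nu(\partial A)<c_0\sqrt u$. Put $e_i=\nu(i\in P(x))$. The equation $F_u=0$ reads
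\begin{equation}\label{inu}
\sum e_i=\E h_S=c_0J_u .
\end{equation}
For a free $i$, tilting gives $\Delta_i(\one_{\partial A}+uh_S)=c_0J_m\delta_i$. Revealing $i$ does not decrease $F$, and $\E_{\nu^i}h_{S+i}=\E_{\nu^i}h_S-e_i/p_i$. Therefore
\begin{equation}\label{jump}
\frac u{c_0}\,e_i\le p_i\big[J(u,m)+J_m(u,m)\,\delta_i-J(u,m+\delta_i)\big].
\end{equation}
The second derivative along the tilt gives $J_{mm}\delta_i^2\le0$. If all $\delta_i$ were zero, then (\ref{jump}) would give $\E h_S=0$, which contradicts (\ref{poincare}). Hence $J_{mm}\le0$ at our point.

\smallskip\noindent\emph{Step 3: small jumps.} Let $\tau=u^{1/4}=\eps^{50}$. For small $u_0$ we have $\tau\le N/2$ by (\ref{positive}). Consequently $|J_{mmm}|\le C\sqrt u\,\eps^{-10}$ on $[m-\tau,m+\tau]$. Also
\[
0\le-J_{mm}\le2\sqrt u/I\le C\sqrt u\,\eps^{-4}
\]
at the point $m$ itself. Sum (\ref{jump}) over the indices with $|\delta_i|\le\tau$, and apply Taylor's formula and then Lemma~\ref{dual}. Since $W\le1/4$ and $\tau^{1/6}\le\eps^8$, we get
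\begin{equation}\label{light}
\frac u{c_0}\sum_{|\delta_i|\le\tau}e_i\le-\frac12J_{mm}W+C\sqrt u\,\eps^{40}\le-\frac12I^2J_{mm}+C\sqrt u\,\eps^4 .
\end{equation}

\smallskip\noindent\emph{Step 4: large jumps.} Let $X=\sum_{|\delta_i|>\tau}x_i$. By (\ref{var}) and (\ref{bessel}),
\[
\Var X\le\E X\le\tau^{-2}=u^{-1/2}.
\]
Using $P(x)\subseteq x$ and $\nu(\partial A)<c_0\sqrt u$, we find
\[
\sum_{|\delta_i|>\tau}e_i\le\E(\one_{\partial A}X)\le\nu(\partial A)\,\E X+\sqrt{\nu(\partial A)\Var X}\le c_0+\sqrt{c_0}\le2\sqrt{c_0}.
\]
Since $c_0\ge\sqrt u\,\eps^2$, it follows that
\begin{equation}\label{heavy}
\frac u{c_0}\sum_{|\delta_i|>\tau}e_i\le\frac{2u^{3/4}}{\eps}=2\sqrt u\,\eps^{49}.
\end{equation}
Adding (\ref{light}) and (\ref{heavy}), and using (\ref{inu}), we obtain
\[
uJ_u+\tfrac12I^2J_{mm}\le C\sqrt u\,\eps^4 .
\]
By (\ref{barrier}) and (\ref{positive}) the left hand side is at least $\sqrt u\,\eps^3/C$. This is impossible once $u_0$ is small enough, and the claim follows. We now fix such a universal $u_0$.

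\smallskip\noindent\emph{Step 5: all $m$ and all $u$.} Let $u\le u_0$. Since $J(u,\frac12)\ge\sqrt u/4$, the left hand side of (\ref{eqmain}) is at least $c_0\sqrt u/4$ whenever $m=1/2$. It is nonnegative and linear in $\nu$. By Lemma~\ref{split} it is therefore at least $\frac12c_0\sqrt u\min\{m,1-m\}$ in every state. For $u>u_0$, inequality (\ref{poincare}) gives $u\,\E h_S\ge\sqrt{u_0}\sqrt u\,N$. So (\ref{eqmain}) holds with $c_1=c_0/2$.
\end{proof}

To prove Theorem~\ref{margulis}, assume that $0<\mu(A)<1$. Then $\E_\mu h_A$ and $\mu(\partial A)$ are positive by (\ref{poincare}). Apply (\ref{eqmain}) to the state $(\emptyset,\mu)$ with $u=\mu(\partial A)/\E_\mu h_A$. This gives (\ref{eqmargulis}) with $c=c_1^2/4$. \qed

\subsection{The proof of Theorem~\ref{harper}}

We have $h_S\le k\one_{\partial A}$ almost surely. Taking $u=1/k$ in (\ref{eqmain}), we see that
\begin{equation}\label{cheeger}
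\nu(\partial A)\ge\frac{c_1m}{4\sqrt k}\qquad\text{in every state with }k\ge1\text{ and }m\le\tfrac12 .
\end{equation}
It remains to gain the logarithm. Write $L=\log(1/m)$ and
\[
\psi(k,L)=\Big(1+\frac{k-1}{L+3}\Big)^{-1/2},\qquad G(k,m)=m\,\psi(k,L),\qquad G(k,0)=0 .
\]
Let $c_2=c_1/12$. We claim that $F=\nu(\partial A)-c_2G(k,m)$ is nonnegative on the compact set of states with $k\ge1$ and $m\le1/2$. Since $\psi(r,L)^2\ge\frac12\min\{1,L/r\}$, this proves the theorem.

Suppose that the minimum of $F$ on this set is negative, and consider a state where it is attained. Then $m>0$. If $k=1$ or $L\le4$, then $\psi\le3/\sqrt k$, and (\ref{cheeger}) gives $F\ge0$. So $k\ge2$ and $L>4$. By Lemma~\ref{cov} there is a free index $i$ such that $m'=\nu^i(A)$ is positive and the numbers
\[
t=\log(m'/m),\qquad\sigma=1-e^{-t},\qquad d=t-\sigma
\]
satisfy $0\le d\le L/k$. Then $t\le L/2+1$, so $L-t>1$ and $m'<1/2$. Thus both moves in the direction $i$ stay in our set. Tilting gives $\Delta_i\one_{\partial A}=c_2G_m\,(m'-m)$, and revealing then gives
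\[
G(k-1,m')\le G(k,m)+G_m(k,m)\,(m'-m).
\]
As $G_m=\psi-\psi_L$, division by $m'$ turns this into
\[
\psi(k-1,L-t)\le\psi(k,L)-\sigma\,\psi_L(k,L).
\]
Put $\Lambda=L+3$. The function $w\mapsto(1+w)^{-1/2}$ is convex and has negative derivative, so the last inequality forces
\[
\frac{k-2}{\Lambda-t}\ge\frac{k-1}{\Lambda}+\frac{(k-1)\sigma}{\Lambda^2}.
\]
Clearing denominators, we get
\begin{equation}\label{forced}
(k-1)(d\Lambda+t\sigma)\ge\Lambda^2 .
\end{equation}

On the other hand, $t\sigma\le d(3+d)$. Indeed, if $t\ge0$, then $\sigma\le1$ and $\sigma^2\le2d$, because $2d-\sigma^2$ vanishes at $t=0$ and has derivative $2\sigma^2$. Hence $t\sigma=\sigma^2+d\sigma\le3d$. If $t<0$, then $t^2\le2d$ and $|t|\le d+\frac12$, so $t\sigma=t^2+|t|d\le d(\frac52+d)$. Therefore
\[
(k-1)(d\Lambda+t\sigma)\le(k-1)\frac Lk\Big(\Lambda+3+\frac Lk\Big)\le\Big(1-\frac1{k^2}\Big)(\Lambda-3)(\Lambda+3)<\Lambda^2 .
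\]
This contradicts (\ref{forced}). \qed

\section{Remarks and Applications}

\subsection{Separators and disjoint paths}

\begin{corollary}
Let $A$ and $A'$ be disjoint families of $a$ bases each, in a matroid of rank $r$. Then the basis exchange graph contains at least $ca/\sqrt r$ vertex-disjoint paths from $A$ to $A'$, where $c>0$ is universal.
\end{corollary}

\begin{proof}
By Menger's theorem it is enough to bound from below the size of a set $D$ that meets every such path. We may assume that $|D|\le a/2$. After $D$ is deleted, the vertices reachable from $A\setminus D$ and those reachable from $A'\setminus D$ form two disjoint sets, each of size at least $a/2$. The smaller one contains at most half of all bases, and all its outside neighbors lie in $D$. Now apply Corollary~\ref{expansion}.
\end{proof}

A matroid and its dual have isomorphic exchange graphs. So for $r<n$ one may replace $r$ by $\min\{r,n-r\}$, both here and in Corollary~\ref{expansion}.

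\subsection{From isoperimetry to concentration}

Let $\mu(A)\ge1/2$, let $A_j$ be the set of points at graph distance more than $j$ from $A$, and put $L_j=\log(1/\mu(A_j))$. Since $\partial A_j=A_j\setminus A_{j+1}$, Theorem~\ref{harper} gives
\[
L_{j+1}\ge L_j+c\min\{1,\sqrt{L_j/r}\}.
\]
Starting from $L_0\ge\log2$, we obtain $\mu(A_j)\le e^{-c'j^2/r}$ for $j\le r$. Up to the value of $c'$ this is the concentration bound of \cite{CGM}. Theorem~\ref{harper} says that it holds one layer at a time.

\subsection{Where the Gaussian constant is used}\label{why}

The proof of Proposition~\ref{main} compares $uJ_u$ with $-\frac12WJ_{mm}$. If we only used the bound $W\le m(1-m)$ from (\ref{bessel}), the natural barrier would be $J=u\,m(1-m)$, and we would recover just (\ref{old}). A bound $W\le\lambda I(m)^2$ leads to $J=u^{\lambda/2}I(m)$. So the exponent $1/2$ requires $\lambda=1$, which is what the Legendre transform (\ref{legendre}) supplies. Majority on the cube shows that the constant in front of $I(m)^2$ in Lemma~\ref{dual} cannot be lowered.

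\subsection{Talagrand's inequality}

On the cube, Talagrand \cite{Tal} proved that $\E\sqrt{h_A}\ge c\,\mu(A)(1-\mu(A))$, which implies (\ref{eqmargulis}) by the Cauchy--Schwarz inequality. We do not prove this stronger inequality for matroids. The obstacle is Step~4 in Section~\ref{secmar}. There the elements with large jumps are charged to all boundary points alike, including those where $h_A$ is small.

\appendix
\section{Appendix}

\subsection{Consequences of log-concavity}

The last assertion of the next lemma is a consequence of entropic independence \cite{AJKPV}.

\begin{lemma}\label{cov}
Inequalities (\ref{var}) and (\ref{bessel}) hold in every state. If $m>0$ and $k\ge1$, then there is a free index $i$ such that $\nu^i(A)=me^{t}$ for a real number $t$ with
\[
t-1+e^{-t}\le\frac1k\log\frac1m .
\]
\end{lemma}

\begin{proof}
The Hessian of $\log g_\nu$ at $(1,\dots,1)$ is the covariance matrix of $x$ minus $\operatorname{diag}(p_1,\dots,p_n)$. It is negative semidefinite, which gives (\ref{var}). Taking $\theta_i=\Delta_if$, we get
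\[
\sum p_i\theta_i^2=\Cov\Big(f,\sum\theta_ix_i\Big)\le\Big(\Var f\cdot\sum p_i\theta_i^2\Big)^{1/2},
\]
and this is (\ref{bessel}).

For the last assertion let $q_i=\nu(i\in x\mid A)$, and let $T$ be the set of free indices with $q_i>0$. Put $z_i=e^{t_i}=q_i/p_i=\nu^i(A)/m$ for $i\in T$, and $z_i=1$ otherwise. Jensen's inequality for $\nu(\,\cdot\mid A)$ bounds $\log g_\nu(z)$ from below, and the tangent plane at $(1,\dots,1)$ bounds it from above:
\[
\log m+\sum_{i\in T}q_it_i\le\log g_\nu(z)\le\sum_{i\in T}p_i(z_i-1)=\sum_{i\in T}q_i(1-e^{-t_i}).
\]
Thus $\sum_{i\in T}q_i(t_i-1+e^{-t_i})\le\log(1/m)$. It remains to note that $\sum_{i\in T}q_i=k$.
\end{proof}

\subsection{The Poincar\'e inequality}

The following lemma is a special case of the spectral gap bound in \cite{ALOV}.

\begin{lemma}\label{poin}
Inequality (\ref{poincare}) holds in every state.
\end{lemma}

\begin{proof}
We may assume that $0<m<1$, so $k\ge1$, and we use induction on $k$. If $k=1$, any two points in the support of $\nu$ are adjacent. Then $h_S=1$ almost surely on $A$, and $\E h_S=m$.

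Let $k\ge2$ and $m_i=\nu^i(A)$. Since $\nu=\frac1k\sum p_i\nu^i$, we have
\[
k\,m(1-m)=\sum p_im_i(1-m_i)+\sum p_i(m_i-m)^2 .
\]
The last sum is at most $m(1-m)$ by (\ref{bessel}). By the induction hypothesis,
\[
(k-1)\,m(1-m)\le\sum p_i\,\E_{\nu^i}h_{S+i}=\E\sum_{i\in x\setminus S}h_{S+i}(x)=(k-1)\,\E h_S .\qedhere
\]
\end{proof}

\subsection{Splitting into balanced measures}

\begin{lemma}\label{split}
Let $(S,\nu)$ be a state. Then $\nu$ is a finite convex combination of measures $\nu'$ such that each $(S,\nu')$ is a state, and those with $\nu'(A)=1/2$ have total weight $2\min\{m,1-m\}$.
\end{lemma}

\begin{proof}
Replacing $A$ by its complement if necessary, assume that $m\le1/2$. It is enough to find a combination in which every $\nu'(A)$ equals $0$ or $1/2$. We use induction on the size of the support. There is nothing to prove for a point mass. Otherwise choose $i$ with $0<p_i<1$. The segment joining $\nu(\,\cdot\mid i\in x)$ to $\nu(\,\cdot\mid i\notin x)$ consists of the tilts of $\nu$ and their two limits, so each of its points forms a state with $S$. The part of this segment on which $\nu'(A)\le1/2$ is a closed segment containing $\nu$. Each of its endpoints either has $\nu'(A)=1/2$, or has smaller support than $\nu$ and is covered by the induction hypothesis.
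\end{proof}

\end{document}
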